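\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tf}{\tilde f}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1:}\ }

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}[Proposition]{Corollary}
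\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Definition}[Proposition]{Definition}

\title[A sharp hypocoercive Bakry--\'Emery theorem]{A sharp Bakry--\'Emery theorem for hypocoercive Fokker--Planck equations with nonlinear drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Fokker--Planck equations with a constant, possibly singular diffusion matrix $D$ and drift $(D+R)\nabla V$, where $R$ is antisymmetric. The only assumption on the smooth potential $V$ is a positive lower bound on its Hessian. We determine the pairs $(D,R)$ for which this assumption implies exponential convergence to equilibrium. For these pairs the semigroup is hypercontractive, and all admissible relative entropies, from the logarithmic to the quadratic one, decay at a common explicit rate. The rate is sharp and is that of the slowest quadratic potentials. (Necessity and sharpness refer to systems of at least two copies of $(D,R)$.) No upper bound on the Hessian, growth condition or product structure is needed.

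The proof combines a bound on the numerical range of the inverse generator with an $L^1$ hypoelliptic estimate that is uniform in $V$. For the kinetic Fokker--Planck equation with a general convex Hamiltonian we compute the rate. We also show that the multiplicative constant in the decay of the logarithmic entropy must depend on the Hamiltonian, although it can be taken to be $4$ for the quadratic entropy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

For a uniformly parabolic Fokker--Planck equation, a positive lower bound on the Hessian of the potential is enough to give exponential decay of the relative entropy. In the symmetric case the resulting rate is attained by a quadratic potential. This is the Bakry--\'Emery theorem \cite{BE,AMTU}. Our aim is to prove its counterpart for singular diffusion matrices, again with the sharp rate. The leading example is the kinetic Fokker--Planck equation with friction $\gamma>0$ and a general Hamiltonian $V(x,v)$,
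\begin{equation}\label{kinFP}
 \partial_t f+\nabla_vV\cdot\nabla_xf-\nabla_xV\cdot\nabla_vf=\gamma\dv_v(\nabla_vf+f\nabla_vV),\qquad x,v\in\R^n .
\end{equation}

More generally, we treat the equation
\begin{equation}\label{FP}
 \partial_tf=\dv\big(D\nabla f+fA\nabla V\big),\qquad A:=D+R,\qquad z\in\R^d,\ t>0,
\end{equation}
where
\begin{itemize}
 \item $D=D^T\ge0$ and $R=-R^T$ are constant real matrices,
 \item $V\in C^\infty(\R^d)$ satisfies, with a constant matrix $Q=Q^T>0$,
 \begin{equation}\label{convex}
  \nabla^2V(z)\ge Q\qquad\text{for all }z\in\R^d .
 \end{equation}
\end{itemize}
The probability density $f_\infty:=e^{-V}/Z_V$ is a steady state. Distance from it is measured by the admissible relative entropies $e_\psi(f)=\int\psi(f/f_\infty)f_\infty\dd z$ of \cite{AMTU}.

Arnold and Erb \cite{AE} showed that every hypoelliptic, confined Fokker--Planck equation with linear drift has the form \eqref{FP} with a quadratic $V$. They proved that all admissible entropies then decay at a rate determined by the spectrum of the drift matrix $A\nabla^2V$. Their method was designed with nonlinear drifts in view, and they applied it to bounded perturbations of the Hessian of a harmonic potential. Like the other local methods \cite{Vi,Ba,Mo,AT}, it differentiates the equation and therefore needs upper bounds on $\nabla^2V$. Coupling arguments give hypercontractivity \cite{Wa} and allow nonlinear velocity fields \cite{QRW,PR}, but they too use more information on the drift than \eqref{convex}.

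Rates that depend only on lower bounds are known for \eqref{kinFP} with $V=U(x)+|v|^2/2$ and convex $U$. Cao, Lu and Wang \cite{CLW} found the optimal order of the rate in $L^2$; see \cite{BS} for other kinetic energies. Lu \cite{Lu} recently did the same for the logarithmic entropy, and Li and Lu \cite{LL} proved hypercontractivity. Borkowski and N\"usken \cite{BN} obtained the classical heavy-ball rate for the position marginal. The constants in these entropy estimates are free of the dimension. Their proofs use that $f_\infty$ is a product with a Gaussian factor, and they require growth or regularity assumptions. To our knowledge it was not known whether \eqref{convex} alone gives exponential entropy decay for \eqref{kinFP}.

For invertible $A$ we define
\begin{equation}\label{mu}
 \mu=\mu(A,Q):=\inf\left\{\frac{\ip{\omega}{D\omega}\,\ip{A\omega}{QA\omega}}{|\ip{\omega}{A\omega}|^2}\ \Big|\ \omega\in\C^d,\ \ip{\omega}{A\omega}\ne0\right\},
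\end{equation}
and we put $\mu:=0$ for singular $A$. This number is positive exactly when $A$ is invertible and the bilinear form of $R$ vanishes on $\ker D$. Our main result, Theorem \ref{main}, states that in this case
\begin{equation}\label{intro-main}
 e_\psi(f(t))\le c\,e^{-2\mu t}e_\psi(f_0),\qquad t\ge0,
\end{equation}
for every $V$ satisfying \eqref{convex}, every admissible $\psi$ and every probability density $f_0$. The constant $c$ depends on $V$ only through the size of the set $\{V\le\min V+1\}$.

The proof never differentiates \eqref{FP}. It starts from the observation that \eqref{mu} confines the numerical range of $A^{-1}$ to a disc. By a factorisation theorem of Ando, $A^{-1}$ is then a compression of the corresponding matrix of a critically damped kinetic equation. We use this structure twice. Together with Bochner's formula for functions and for $2$-forms, it confines the numerical range of the inverse generator to the same disc, and this settles the quadratic entropy. It also gives a modified logarithmic entropy that decays at the rate $2\mu$, up to the source term $\int f\ln f$. A new hypoelliptic estimate shows that this term is only logarithmic in the relative entropy, after integration in time. The two results combine to give hypercontractivity at the sharp rate, and \eqref{intro-main} follows.

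The main contributions are:
\begin{enumerate}
 \item sharp entropy decay and hypercontractivity for degenerate equations under \eqref{convex} alone, with an exact condition on $(D,R)$;
 \item a gain of integrability for kinetic equations in $L^1$, with a constant that is the same for all uniformly convex Hamiltonians;
 \item a counterexample showing that, for the logarithmic entropy, $c$ in \eqref{intro-main} cannot be independent of $V$.
\end{enumerate}

Section \ref{sec:structure} discusses the condition on $(D,R)$ and the notion of solution. Section \ref{sec:quadratic} treats the quadratic entropy, and Section \ref{sec:reg} states the hypoelliptic estimate. The main theorem is proved in Section \ref{sec:entropy}, and its sharpness in Section \ref{sec:sharp}. Section \ref{sec:kinetic} is devoted to \eqref{kinFP} and contains the counterexample. Two technical proofs are given in the appendix.

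\section{Structure condition and existence of solutions}
\label{sec:structure}

Inner products are antilinear in the first argument. We write $\norm\cdot_p$ for the norm of $L^p(f_\infty\dd z)$ and $\norm\cdot_{L^p}$ for norms with respect to Lebesgue measure.

\begin{Definition}\label{condS}
The matrix $A=D+R$ fulfils \textbf{\emph{condition (S)}} if
\begin{itemize}
 \item $A$ is invertible,
 \item $a\cdot Rb=0$ for all $a,b\in\ker D$.
\end{itemize}
\end{Definition}

This is the condition in Carlson's characterisation of $H$-stable matrices \cite{Ca}. It holds whenever $D>0$, and it holds for \eqref{kinFP}.

\begin{Lemma}\label{mupos}
Condition (S) holds if and only if $\mu(A,Q)>0$.
\end{Lemma}
\begin{proof}
Assume (S) and split $\omega=\omega_0+\omega_1$ along $\ker D\oplus\im D$. Then $\ip{\omega_0}{A\omega_0}=0$, so $|\ip\omega{A\omega}|\le2\norm A|\omega||\omega_1|$. The numerator in \eqref{mu} is at least a positive multiple of $|\omega_1|^2|\omega|^2$. Hence $\mu>0$. Conversely, if $A$ is invertible and $a\cdot Rb\ne0$ for some $a,b\in\ker D$, then the quotient in \eqref{mu} vanishes at $\omega=a+ib$.
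\end{proof}

Let $z_*$ be the minimiser of $V$. The only quantity through which our constants depend on $V$ is
\begin{equation}\label{rho}
 \rho:=\max\big\{r\in(0,1]\ \big|\ V(z)\le V(z_*)+1\text{ whenever }|Q^{1/2}(z-z_*)|\le r\big\}.
\end{equation}
The substitution $z\mapsto Q^{1/2}(z-z_*)$ replaces $(A,Q)$ by $(Q^{1/2}AQ^{1/2},\Id)$ and preserves $\mu$ and $\rho$. Rescaling time multiplies $A$ and $\mu$ by the same factor. Under condition (S) we may therefore use the normalisation
\begin{equation}\label{normal}
 Q=\Id,\qquad V(0)=\min V=0,\qquad \mu=\tfrac12 .
\end{equation}
Then $W:=V-|z|^2/2$ is convex and $W\ge W(0)=0$. Compare $W$ with its tangent plane at $z$, first at the point $0$ and then at the point $\rho\nabla W(z)/|\nabla W(z)|$. This gives
\begin{equation}\label{sigma}
 \sigma:=z\cdot\nabla W-W\ge0,\qquad \rho|\nabla W|\le\sigma+1 .
\end{equation}

Let $B:=A^{-1}$. If $y=A\omega$ is a unit vector and $w=\ip y{By}$, then $\Re w=\ip\omega{D\omega}$ and $|w|=|\ip\omega{A\omega}|$. So \eqref{normal} gives $|w|^2\le2\Re w$, that is, $|1-w|\le1$. Thus $\Id-B$ has numerical radius at most $1$. We need two classical facts about Hilbert space operators $T$ with this property, $|\ip y{Ty}|\le|y|^2$:
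\begin{itemize}
 \item (Ando \cite{An}) $T=2(\Id-K^*K)^{1/2}K$ for some contraction $K$.
 \item (Okubo and Ando \cite{OA}) $T$ is a contraction for some Hilbert norm $|\cdot|_\sharp$ with $|\cdot|\le|\cdot|_\sharp\le2|\cdot|$.
\end{itemize}

\begin{Lemma}\label{factor}
Let $B\in\R^{d\times d}$, and let $\Id-B$ have numerical radius at most $1$. Then there are $P,M\in\R^{2d\times d}$ with
\begin{equation}\label{PM}
 P^TP+M^TM=\Id,\qquad B=2P^TP+P^TM-M^TP .
\end{equation}
\end{Lemma}
\begin{proof}
Write $\Id-B=2K'K$ with $K'=(\Id-K^*K)^{1/2}$. Put $P_0=(K'-K)/\sqrt2$ and $M_0=-(K'+K)/\sqrt2$. Then $P_0^*P_0+M_0^*M_0=\Id$ and
\[
 2P_0^*P_0=\Id-K'K-K^*K',\qquad P_0^*M_0-M_0^*P_0=K^*K'-K'K .
\]
The sum of the last two matrices is $B$. Let $P$ consist of the block $\Re P_0$ above the block $\Im P_0$, and define $M$ likewise. Taking entrywise real parts gives \eqref{PM}.
\end{proof}

We solve \eqref{FP} by means of the stochastic differential equation
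\begin{equation}\label{SDE}
 \mathrm dX_t=-A\nabla V(X_t)\dd t+\sqrt{2D}\dd\mathcal B_t,\qquad S_tg(z):=\E[g(X_t)\,|\,X_0=z],
\end{equation}
where $\mathcal B$ is a Brownian motion. Call $V$ \emph{tame} if all its derivatives of order at least two are bounded. For tame $V$ the following facts are standard. The density $f_\infty$ is invariant. Let $\nabla^*Y:=-\dv Y+\nabla V\cdot Y$ be the adjoint of $\nabla$ in $L^2(f_\infty\dd z)$. Then $S_t$ has the generator $-\nabla^*A^T\nabla$, and its adjoint $S_t^*$ has the generator $-\nabla^*A\nabla$. Both semigroups preserve the space $C_b^\infty$ of smooth functions that are bounded with all derivatives, with bounds that are locally uniform in $t$. In particular, $C_b^\infty$ is a core for both generators.

\begin{Lemma}\label{approx}
Let $V$ satisfy \eqref{convex}. Then \eqref{SDE} does not explode for almost every starting point, and $f_\infty$ is invariant. There are tame potentials $V_n$ satisfying \eqref{convex}, with the same $\rho$ as $V$, such that $f^n_\infty\to f_\infty$ in $L^1$ and
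\[
 \int h\,(S^n_tg)\,f^n_\infty\dd z\to\int h\,(S_tg)\,f_\infty\dd z\qquad\text{for all bounded }g,h\text{ and }t\ge0 .
\]
\end{Lemma}

The proof is in the appendix. By the \emph{solution} of \eqref{FP} we mean $f(t):=f_\infty S_t^*(f_0/f_\infty)$, which is the law of $X_t$ if $X_0$ has the law $f_0$. By Lemma \ref{approx} and duality, it suffices to prove $L^p$--$L^q$ bounds on $S_t$ for tame potentials.

\section{Quadratic entropy, explicit decay rate}
\label{sec:quadratic}

We recall the class of entropies from \cite{AMTU,AE}.

\begin{Definition}\label{admissible}
A function $0\not\equiv\psi\in C([0,\infty))\cap C^4((0,\infty))$ is \emph{admissible} if $\psi(1)=\psi'(1)=0$, $\psi''\ge0$ and $(\psi''')^2\le\frac12\psi''\psi^{(4)}$. We write $e_1$ for the entropy generated by $\psi_1(s)=s\ln s-s+1$, and $e_2$ for the one generated by $\psi_2(s)=(s-1)^2$.
\end{Definition}

The first step towards \eqref{intro-main} is the following estimate.

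\begin{Theorem}\label{L2}
Assume condition (S) and \eqref{convex}. Then $\norm{S_tg}_2\le2e^{-\mu t}\norm g_2$ for all $g$ with $\int gf_\infty\dd z=0$. Equivalently,
\[
 e_2(f(t))\le4e^{-2\mu t}e_2(f_0),\qquad t\ge0 .
\]
\end{Theorem}

In this section $\norm\cdot=\norm\cdot_2$, functions are complex valued, and matrix fields carry the Hilbert--Schmidt norm. Let $\Pi$ be the orthogonal projection of vector fields onto the closure of $\nabla C_c^\infty$. The next lemma comes from the Bochner formula for the Witten Laplacian on $2$-forms (see \cite{HN} for background).

\begin{Lemma}\label{twoforms}
Let $V$ be tame with $\nabla^2V\ge\Id+N^TN$, where $N\in\R^{d\times d}$. Then
\[
 |\ip Y{NE}|\le\norm{\nabla Y}\,\norm E
\]
for all vector fields $Y\in H^1(f_\infty\dd z)$ and $E\in L^2(f_\infty\dd z)$ with $\Pi E=0$.
\end{Lemma}
\begin{proof}
Put $\partial_j^*=-\partial_j+\partial_jV$. Then $[\partial_j,\partial_l^*]=\partial_j\partial_lV$ and $[\partial_j^*,\partial_l^*]=0$. For a vector field $\eta\in C_c^\infty$ define
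\[
 \Theta_{ij}:=\partial_j\eta_i-\partial_i\eta_j,\qquad (E_\eta)_i:=\sum_j\partial_j^*\Theta_{ij}.
\]
Since $\Theta$ is antisymmetric, $\nabla^*E_\eta=0$, and so $\Pi E_\eta=0$. Moreover,
\[
 E_\eta+\nabla\nabla^*\eta=\sum_j\partial_j^*\partial_j\eta+(\nabla^2V)\eta .
\]
The operator on the right is essentially self-adjoint on $C_c^\infty$ and bounded below by $1$, so it has dense range. Applying $1-\Pi$ shows that the fields $E_\eta$ are dense in $\ker\Pi$. We may thus assume $E=E_\eta$.

The commutation relation gives
\[
 \norm E^2=\sum_{i,j,l}\ip{\Theta_{ij}}{(\partial_j\partial_lV)\Theta_{il}}+\sum_{i,j,l}\ip{\partial_l\Theta_{ij}}{\partial_j\Theta_{il}} .
\]
We have $\partial_l\Theta_{ij}-\partial_j\Theta_{il}=\partial_i\Theta_{lj}$. Squaring and summing this identity shows that the second sum equals $\frac12\norm{\nabla\Theta}^2\ge0$. The first sum is at least $\norm{N\Theta^T}^2=\norm{N\Theta}^2$. Hence $\norm{N\Theta}\le\norm E$. Finally, $\ip Y{NE}=\ip{\nabla Y}{N\Theta}$ by integration by parts.
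\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
Let $V$ be tame and assume \eqref{normal}.

\step{Step 1 (reduction)}
We shall only use that $\Id-B$ has numerical radius at most $1$. The matrices $B_\eps=(1-\eps)B+\eps\Id$ also have this property, and their symmetric parts are positive definite. The solutions of \eqref{SDE} with the matrices $B_\eps^{-1}$ converge to $X_t$ as $\eps\to0$. So we may assume that $B+B^T>0$, or equivalently that $D>0$.

Then $\Sigma:=(P^TP)^{1/2}$ is invertible, with $P,M$ from Lemma \ref{factor}. The matrix $U:=P\Sigma^{-1}$ has orthonormal columns. Put $N:=U^TM\Sigma^{-1}$. In the variable $\Sigma z$, the matrix $B$ becomes $\Sigma^{-1}B\Sigma^{-1}$, and the lower bound on the Hessian becomes $\Sigma^{-2}=\Id+(M\Sigma^{-1})^TM\Sigma^{-1}$. In this variable we therefore have
\begin{equation}\label{reduced}
 B=2\Id+N-N^T,\qquad \nabla^2V\ge\Id+N^TN .
\end{equation}

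\step{Step 2 (numerical range)}
Let $\cA:=\nabla^*A\nabla$. We claim that
\begin{equation}\label{disc}
 |\ip{\cA u}u|^2\le2\norm{\cA u}^2\,\Re\ip{\cA u}u
\end{equation}
on the domain of $\cA$. It suffices to take $u\in C_b^\infty$. Put $h=\cA u$ and $Z=A\nabla u$. Then $\nabla u=BZ$ and $\Re\ip hu=\Re\ip Z{BZ}=2\norm Z^2$.

By the Poincar\'e inequality we can solve $\nabla^*\nabla\varphi=h$. Then $Y:=\nabla\varphi=\Pi Z$, and we set $E:=Z-Y$. Bochner's formula and \eqref{reduced} give
\begin{equation}\label{bochner}
 \norm h^2=\norm{\nabla Y}^2+\ip Y{(\nabla^2V)Y}\ge\norm{\nabla Y}^2+\norm Y^2+\norm{NY}^2 .
\end{equation}
Since $\ip YE=0$,
\[
 \ip hu=\ip Y{BZ}=\big(2\norm Y^2+2i\,\Im\ip Y{\Pi NY}\big)+\ip Y{NE}-\ip{(1-\Pi)NY}E .
\]
Lemma \ref{twoforms}, the Cauchy--Schwarz inequality in $\R^2$ and \eqref{bochner} now yield
\begin{align*}
 |\ip hu|&\le2\norm Y\big(\norm Y^2+\norm{\Pi NY}^2\big)^{1/2}+2\norm E\big(\norm{\nabla Y}^2+\norm{(1-\Pi)NY}^2\big)^{1/2}\\
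 &\le2\norm Z\,\norm h .
\end{align*}
This is \eqref{disc}.

\step{Step 3 (decay)}
As $D>0$, the operator $\cA$ has a bounded inverse on the functions of mean zero. By \eqref{disc}, $T:=1-\cA^{-1}$ has numerical radius at most $1$ on this space. Let $\norm\cdot_\sharp$ be the norm from the theorem of Okubo and Ando. For $h=\cA u$ we have $u=(1-T)h$, and hence
\[
 \Re\ip{\cA u}u_\sharp-\tfrac12\norm u_\sharp^2=\tfrac12\big(\norm h_\sharp^2-\norm{Th}_\sharp^2\big)\ge0 .
\]
Thus $\norm{S_t^*u}_\sharp\le e^{-t/2}\norm u_\sharp$, which gives $\norm{S_t^*u}\le2e^{-t/2}\norm u$. The bound for $S_t$ follows by duality.
\end{proof}

\section{Hypoelliptic regularisation}
\label{sec:reg}

The logarithmic entropy is large if a density lies far from the origin, or if it is concentrated on a small set. The next estimate controls concentration. Its constant does not depend on the Hamiltonian, and no second derivative of the Hamiltonian appears in it. For related results, see \cite{AS} on compactness in $L^1$ for free transport and \cite{EKM} on velocity averages with space dependent velocity fields.

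\begin{Proposition}\label{hypo}
Let $z=(x,v)\in\R^m\times\R^k=\R^d$ with $k\ge1$, and let $\Gamma\in\R^{m\times k}$ have rank $m$. Let $V=W+|z|^2/2$, where $W\in C^1(\R^d)$ is convex and $W\ge W(0)=0$. Suppose that $f\ge0$ solves
\begin{equation}\label{transport}
 \partial_tf+\dv_x(f\,\Gamma\nabla_vV)=\dv_vF+\nu\qquad\text{in }\mathcal D'(\R\times\R^d),
\end{equation}
where $\nu$ is a finite measure, and that
\[
 \cN:=\norm{(1+V+|\nabla W|)f}_{L^1}+\norm{\nabla_vf}_{L^1}+\norm F_{L^1}+\norm\nu_{TV}<\infty,
\]
all norms being taken over $\R\times\R^d$. Then, with $p=1+\frac1{20d}$ and a constant $C$ that depends only on $\Gamma$ and $d$,
\[
 \int_\R\norm{f(t)}_{L^p(\R^d)}\dd t\le C\cN .
\]
\end{Proposition}

The proof is deferred to the appendix. We shall use the following consequence.

\begin{Corollary}\label{logbound}
Suppose in addition that $f(t)$ is a probability density for $t$ in an interval $I$ of length at most $1$. Then
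\[
 \int_I\Big(\int f\ln f\dd z\Big)_+\dd t\le C\ln(2+\cN).
\]
\end{Corollary}
\begin{proof}
By Jensen's inequality, $\int f\ln f\dd z\le\frac p{p-1}\ln(1+\norm{f(t)}_{L^p})$ for $t\in I$. Integrate the right hand side over a unit interval containing $I$, and apply Jensen's inequality in $t$.
\end{proof}

\section{Entropy method, hypercontractivity}
\label{sec:entropy}

We can now state the main result.

\begin{Theorem}\label{main}
Assume condition (S), and let $\mu=\mu(A,Q)$. There is a constant $C$, depending only on $A$ and $Q$, with the following property. Let $V\in C^\infty(\R^d)$ satisfy \eqref{convex}, and put $c:=C\rho^{-C}$ with $\rho$ from \eqref{rho}. Then, for all $t\ge0$:
\begin{itemize}
 \item[(i)] $\norm{S_tg}_q\le\norm g_2$ for all $g$, where $q=\max\{2,c^{-1}e^{2\mu t}\}$.
 \item[(ii)] For every admissible $\psi$ and every probability density $f_0$, the solution of \eqref{FP} satisfies
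 \[
  e_\psi(f(t))\le c\,e^{-2\mu t}e_\psi(f_0).
 \]
\end{itemize}
\end{Theorem}

Throughout this section we assume \eqref{normal} and put $\kappa:=1+\ln(1/\rho)$. The letter $C$ denotes constants that depend only on $A$. Since $V\ge|z|^2/2$, and $V\le1$ on the ball of radius $\rho$, we have
\begin{equation}\label{ZV}
 |\ln Z_V|\le C\kappa .
\end{equation}

Until further notice $V$ is tame. We use the forward--backward interpolation that goes back to Neveu \cite{Ne} and was applied to kinetic equations by Li and Lu \cite{LL}. Fix $T>0$ and $g,h\in C_b^\infty$ with positive infima. For $0\le t\le T$ define
\[
 u_t:=S_{T-t}g,\qquad \tf_t:=\frac{u_t\,(S_t^*h)\,f_\infty}{\ip h{S_Tg}},\qquad \alpha:=\nabla\ln u_t,\qquad G:=\nabla\ln\frac{\tf_t}{f_\infty}.
\]
The $\tf_t$ are probability densities. The functions $\tf_t/f_\infty$, $\alpha$ and $G$ lie in $C_b^\infty$, which justifies the computations below. We write $\norm Y_{\tf}^2:=\int|Y|^2\tf_t\dd z$ and
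\[
 e(t):=e_1(\tf_t),\qquad b(t):=\norm{D^{1/2}\alpha}_{\tf},\qquad \cC:=\int_0^Tb(t)^2\dd t .
\]
The equations for $u_t$ and $S_t^*h$ give
\begin{equation}\label{controlled}
 \partial_t\tf=\dv\big(\tf\,(AG-2D\alpha)\big).
\end{equation}
They also give $\int\tf\,\partial_t\ln u_t\dd z=\int\tf\,\alpha\cdot A(G-\alpha)\dd z$. Hence $\frac{\mathrm d}{\mathrm dt}\int\tf_t\ln u_t\dd z=b^2$, that is,
\begin{equation}\label{cost}
 \cC=\int\tf_T\ln g\dd z-\int\tf_0\ln u_0\dd z .
\end{equation}

Equation \eqref{controlled} is \eqref{FP} with a control of cost $\cC$. Its entropy decays at the sharp rate, up to this cost and an additive constant.

\begin{Proposition}\label{ISS}
There is $C_1\ge2$, depending only on $A$, such that
\[
 e(T)\le C_1\big(e^{-T}e(0)+\cC+\kappa\big).
\]
\end{Proposition}
\begin{proof}
\step{Step 1 (modified entropy)}
With $P,M$ from Lemma \ref{factor}, define
\begin{gather*}
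 \cF(t):=e(t)+\int Pz\cdot Mz\,\tf\dd z,\qquad \cS(t):=\int\tf\ln\tf\dd z,\\
 \cE(t):=\int(V+Pz\cdot Mz)\tf\dd z=\int\Big(W+\tfrac12|(P+M)z|^2\Big)\tf\dd z\ge0 .
\end{gather*}
Then $\cF=\cE+\cS+\ln Z_V$. The added term plays the role of the usual mixed term $x\cdot v$ of kinetic theory.

Put $Y:=AG$ and $r:=PY-\frac12(P-M)z$. From \eqref{controlled},
\[
 \cF'=\int\big(G+P^TMz+M^TPz\big)\cdot(-Y+2D\alpha)\,\tf\dd z .
\]
Since $G=BY$, the identities \eqref{PM} give
\[
 G\cdot DG=G\cdot Y=2|PY|^2,\qquad z\cdot G=2Pz\cdot PY+Pz\cdot MY-Mz\cdot PY .
\]
We eliminate $Pz\cdot MY$ and complete the square:
\[
 -\big(G+P^TMz+M^TPz\big)\cdot Y=-2|r|^2+\tfrac12|z|^2-Pz\cdot Mz-z\cdot G .
\]
Moreover, $\int z\cdot G\,\tf\dd z=\int(V+\frac12|z|^2+\sigma)\tf\dd z-d$, with $\sigma$ from \eqref{sigma}. The terms of $\cF'$ containing $\alpha$ are bounded by $Cb\,(\norm r_{\tf}+\norm z_{\tf})$. By Young's inequality,
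\begin{equation}\label{diffineq}
 \cF'+\cE+\norm r_{\tf}^2+\int\sigma\tf\dd z\le d+C\big(b^2+b\norm z_{\tf}\big).
\end{equation}
We also need the elementary bounds
\begin{equation}\label{elementary}
 |\cF-e|\le\tfrac12\norm z_{\tf}^2,\qquad \norm z_{\tf}^2\le C(e+\kappa),\qquad -\cS\le C\ln(2+\norm z_{\tf}).
\end{equation}
The second follows from \eqref{ZV} and the entropy inequality
\begin{equation}\label{DV}
 \int\phi f\dd z\le e_1(f)+\ln\int e^\phi f_\infty\dd z
\end{equation}
with $\phi=|z|^2/4$. The third holds because Gaussians minimise $\cS$ at fixed second moment.

Now set
\[
 \Phi(t):=e^{-t}e(0)+\cC+\kappa,\qquad \Theta:=\max\Big\{1,\max_{0\le t\le T}\frac{e(t)}{\Phi(t)}\Big\}.
\]
We have to show that $\Theta\le C$. Note that $1\le\Phi(t)\le\Phi(s)\le e^{t-s}\Phi(t)$ for $s\le t$. By \eqref{ZV} and \eqref{elementary},
\begin{equation}\label{apriori}
 \norm z_{\tf}^2+|\cF|+\cE\le C\Theta\Phi,\qquad \cE\le\cF+C\sqrt\Theta\,\Phi .
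\end{equation}

\step{Step 2 (bound on $\cS$)}
Let $I=[t_0,t_1]\subset[0,T]$ have length at most $1$. Integrating \eqref{diffineq} gives
\begin{equation}\label{dissip}
 \int_I\Big(\norm r_{\tf}^2+\int\sigma\tf\dd z\Big)\dd t\le C\Theta\Phi(t_0).
\end{equation}
Use orthogonal coordinates $z=(x,v)\in\ker D\oplus\im D$. By condition (S),
\[
 A=\begin{pmatrix}0&-\Gamma\\ \Gamma^T&A_{22}\end{pmatrix},
\]
and $\Gamma$ has full row rank. We insert $\tf G=\nabla\tf+\tf\nabla V$ into the off-diagonal terms of \eqref{controlled}. The mixed second derivatives of $\tf$ cancel. Therefore $\tf\,\mathbf 1_I(t)$ solves \eqref{transport} with
\[
 F=\tf\,\mathbf 1_I\big(\Gamma^T\nabla_xV+A_{22}G_v-2D\alpha\big),\qquad \nu=\tf_{t_0}\delta_{t_0}-\tf_{t_1}\delta_{t_1}.
\]
We have $\nabla_v\tf=\tf(G_v-\nabla_vV)$ and $|G_v|^2\le C\,G\cdot DG\le C(|r|^2+|z|^2)$. So \eqref{sigma}, \eqref{apriori} and \eqref{dissip} give $\cN\le C\Theta\Phi(t_0)/\rho$. By Corollary \ref{logbound},
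\[
 \int_I\cS_+\dd t\le C\ln\big(2\Theta\Phi(t_0)\big)+C\kappa .
\]
We apply this to the intervals $[t-j-1,t-j]\cap[0,t]$, $j\ge0$, and obtain
\begin{equation}\label{Sbound}
 \int_0^te^{s-t}\cS_+(s)\dd s\le C\sum_{j\ge0}e^{-j}\Big(\ln\big(2\Theta\Phi(t)\big)+j+\kappa\Big)\le C\sqrt\Theta\,\Phi(t).
\end{equation}

\step{Step 3 (decay of $\cF$)}
Substituting $\cE=\cF-\cS-\ln Z_V$ into \eqref{diffineq} gives
\[
 \cF'+\cF+\norm r_{\tf}^2\le\cS+C\big(\kappa+b^2+b\norm z_{\tf}\big).
\]
By \eqref{elementary}, $e^{-t}\cF(0)\le C\Phi(t)$. By \eqref{apriori} and the Cauchy--Schwarz inequality,
\[
 \int_0^te^{s-t}b\norm z_{\tf}\dd s\le C\sqrt{\Theta\Phi(t)}\int_0^te^{(s-t)/2}b\dd s\le C\sqrt\Theta\,\Phi(t).
\]
Duhamel's formula, \eqref{Sbound} and the second bound in \eqref{apriori} now yield
\begin{equation}\label{Fdecay}
 \max\{\cF(t),\cE(t)\}+\int_0^te^{s-t}\norm r_{\tf}^2\dd s\le C\sqrt\Theta\,\Phi(t).
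\end{equation}

\step{Step 4 (the remaining moments)}
The functional $\cE$ controls $(P+M)z$, but it need not control $z$. We use $PY=r+Pz-\frac12(P+M)z$ and \eqref{controlled}:
\[
 \frac{\mathrm d}{\mathrm dt}\norm{Pz}_{\tf}^2=2\int Pz\cdot(-PY+2PD\alpha)\tf\dd z\le-\tfrac32\norm{Pz}_{\tf}^2+C\big(\cE+\norm r_{\tf}^2+b^2\big).
\]
Since $\frac32>1$, we have $\int_0^te^{3(s-t)/2}\Phi(s)\dd s\le2\Phi(t)$. Thus \eqref{Fdecay} and Duhamel's formula give $\norm{Pz}_{\tf}^2\le C\sqrt\Theta\,\Phi$. It follows that
\[
 \norm z_{\tf}^2\le3\norm{Pz}_{\tf}^2+4\cE\le C\sqrt\Theta\,\Phi,\qquad e\le\cF+\tfrac12\norm z_{\tf}^2\le C\sqrt\Theta\,\Phi .
\]
Hence $\Theta\le\max\{1,C\sqrt\Theta\}$, and $\Theta\le C$.
\end{proof}

\begin{Corollary}\label{hyperbounded}
There is $t_*\le C$ such that $\norm{S_{t_*+\ln q}\,g}_q\le e^{C\kappa}\norm g_2$ for all $q\ge2$ and all $g$.
\end{Corollary}
\begin{proof}
Let $q=e^T$ and let $q'$ be the conjugate exponent. By the definition of $\tf_0$, by \eqref{cost} and by \eqref{DV},
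\begin{align*}
 \ln\ip h{S_Tg}&=\int\tf_0\ln h\dd z+\int\tf_T\ln g\dd z-e(0)-\cC\\
 &\le\ln\big(\norm h_{q'}\norm g_{C_1}\big)+\frac{e(T)}{C_1}-\frac{e(0)}q-\cC .
\end{align*}
By Proposition \ref{ISS}, the last three terms add up to at most $\kappa$. Positivity of $S_T$ and density give
\begin{equation}\label{C1q}
 \norm{S_{\ln q}\,g}_q\le e^\kappa\norm g_{C_1}\qquad\text{for all }g .
\end{equation}
It remains to pass from $L^2$ to $L^{C_1}$. Interpolate \eqref{C1q} for $q=2C_1$ with the contraction property in $L^1$. For $p\in[2,C_1]$ this shows that $S_{\ln(2C_1)}$ maps $L^p$ to $L^{\tilde p}$ with norm at most $e^\kappa$, where $1/\tilde p\le1/p-1/(4C_1)$. At most $2C_1+1$ such steps lead from $L^2$ to $L^{C_1}$.
\end{proof}

To remove the factor $e^{C\kappa}$ we follow Glimm \cite{Gl} and use the decay in $L^2$. We keep track of all moments separately, so that nothing is lost in the rate.

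\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{approx}, Corollary \ref{hyperbounded} holds without tameness. So $V$ is now arbitrary.

\step{Step 1 (hypercontractivity)}
Let $g$ be real with mean zero, and let $a=\norm g_2$. Let $j\ge2$ and $t\ge t_*+\ln j$. Apply Theorem \ref{L2} for the time $t-t_*-\ln j$, and then Corollary \ref{hyperbounded}. This gives
\[
 \norm{S_tg}_j\le K\sqrt j\,e^{-t/2}a,\qquad K:=2e^{C\kappa+t_*/2}.
\]
Put $c_0:=(2eK)^2\ge e^{t_*}$, and let $q$ be an even integer with $2\le q\le e^t/c_0$. Then $\norm{S_tg}_j\le(2e)^{-1}\sqrt{j/q}\,a$ for $2\le j\le q$. Since $\binom qj\le(eq/j)^j$,
\[
 \norm{1+S_tg}_q^q\le1+\sum_{j=2}^q2^{-j}\beta_j,\qquad \beta_j:=\Big(\frac{qa^2}j\Big)^{j/2}.
\]
For odd $j$ we have $\beta_j^2\le2\beta_{j-1}\beta_{j+1}$, and so $\beta_j\le\beta_{j-1}+\beta_{j+1}$. For $j=2i$ we have $\beta_{2i}\le\binom{q/2}ia^{2i}$. Hence
\[
 \norm{1+S_tg}_q^q\le1+\sum_{i=1}^{q/2}\beta_{2i}\le(1+a^2)^{q/2}=\norm{1+g}_2^q .
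\]
By homogeneity and positivity, $S_t$ is a contraction from $L^2$ to $L^q$. This proves (i) for any $c\ge2c_0$. Note that $c_0\le C\rho^{-C}$.

\step{Step 2 (logarithmic entropy)}
Let $h=f_0/f_\infty$. By truncation and lower semicontinuity of $e_1$, we may assume that $h$ is bounded above and away from zero. Put $g:=(S_t^*h)^{1/2}$, so that $\norm g_2=1$. Let $q=\max\{2,e^t/(2c_0)\}$. By Jensen's inequality, \eqref{DV} and Step 1,
\[
 \tfrac12e_1(f(t))=\int f_0\,S_t(\ln g)\dd z\le\int f_0\ln S_tg\dd z\le\frac{e_1(f_0)}q+\ln\norm{S_tg}_q\le\frac{e_1(f_0)}q .
\]
Thus $e_1(f(t))\le4c_0e^{-t}e_1(f_0)$.

\step{Step 3 (admissible entropies)}
For $\beta\ge0$ let $\psi^\beta(s):=(1+\beta)\psi_1\big(\frac{s+\beta}{1+\beta}\big)$, whose second derivative is $1/(s+\beta)$. Step 2, applied to $(f_0+\beta f_\infty)/(1+\beta)$, gives the same estimate for $\psi^\beta$. By Theorem \ref{L2} it also holds for $\psi_2$. It therefore holds for every positive superposition of these functions.

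Let $\psi$ be admissible. Then $1/\psi''$ is concave on each component of $\{\psi''>0\}$, so it cannot tend to $+\infty$ at a finite end point. Hence $\psi''>0$ everywhere, and $1/\psi''$ is positive and concave on $(0,\infty)$. It follows that $\phi(s):=s\psi''(s)$ is non-decreasing and $\phi(s)/s$ is non-increasing. In particular $\phi(s')\le\phi(s)(1+s'/s)$ for all $s,s'>0$. So the least concave majorant $\bar\phi$ of $\phi$ satisfies $\phi\le\bar\phi\le2\phi$. Being positive and concave, it has the form
\[
 \bar\phi(s)=a_0+a_1s+\int_{(0,\infty)}\min\{s,\beta\}\dd\pi(\beta),\qquad a_0,a_1\ge0,\quad \pi=-\bar\phi''\ge0 .
\]
Put $\tilde\psi:=a_0\psi^0+\frac{a_1}2\psi_2+\int\beta\psi^\beta\dd\pi(\beta)$. From $\frac{s\beta}{s+\beta}\le\min\{s,\beta\}\le\frac{2s\beta}{s+\beta}$ we get $\frac12\psi''\le\tilde\psi''\le2\psi''$, and hence $\frac12\psi\le\tilde\psi\le2\psi$. This proves (ii) with $c=16c_0$.
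\end{proof}

\noindent\textbf{Remark:} By the Cauchy--Schwarz inequality, the quotient in \eqref{mu} is at least $\ip\omega{D\omega}/\ip\omega{Q^{-1}\omega}$. So $\mu$ is never smaller than the classical Bakry--\'Emery constant, the smallest eigenvalue of $DQ$. That constant does not see $R$, and it vanishes when $D$ is singular.

\section{Sharpness of the decay rate}
\label{sec:sharp}

Formula \eqref{mu} involves complex vectors, which correspond to two real copies of the system. We therefore consider $A_n:=A\otimes\Id_n$ and $Q_n:=Q\otimes\Id_n$ on $\R^{dn}$. For example, \eqref{kinFP} in $n$ space dimensions consists of $n$ copies of the one-dimensional structure.

\begin{Theorem}\label{sharp}
Let $A=D+R$ be arbitrary and $\mu=\mu(A,Q)$.
\begin{itemize}
 \item[(i)] $\mu(A_n,Q_n)=\mu$ for all $n$, and
 \[
  \mu=\inf\big\{\Re\lambda\ \big|\ \lambda\text{ is an eigenvalue of }AH,\ H=H^*\in\C^{d\times d},\ H\ge Q\big\}.
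 \]
 \item[(ii)] Let $n\ge2$ and $\mu'>\mu$. There is a quadratic potential on $\R^{dn}$ with $\nabla^2V\ge Q_n$ such that, for \eqref{FP} with the matrix $A_n$, no estimate $e_\psi(f(t))\le c\,e^{-2\mu't}e_\psi(f_0)$ holds, whatever the constant $c$ and the admissible function $\psi$.
 \item[(iii)] If condition (S) fails and $n\ge2$, the potential can be chosen so that $e_1(f(t))$ is constant and positive along some solution.
\end{itemize}
\end{Theorem}
\begin{proof}
We may assume $Q=\Id$.

(i): If $AHy=\lambda y$ with $y\ne0$, and $\omega=Hy$, then $\ip\omega{A\omega}=\lambda\ip y{Hy}$. So $\Re\lambda\ge0$. If $A$ is singular, then $0$ is an eigenvalue, and (i) follows. Let $A$ be invertible. The quotient in \eqref{mu} at this $\omega$ equals $\Re\lambda\,|y|^2/\ip y{Hy}\le\Re\lambda$. Hence $\mu\le\Re\lambda$.

Conversely, $\mu$ is the infimum of $\Re(1/w)$ over all $w=\ip y{By}\ne0$ with $|y|=1$. Given such a $y$ and $s>1$, put
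\[
 \lambda:=\frac sw,\qquad \eta:=\lambda By-y,\qquad H:=\Id+\frac{\eta\eta^*}{s-1}.
\]
Then $\ip\eta y=s-1$, so $Hy=\lambda By$ and $AHy=\lambda y$. Letting $s\to1$ proves the formula for $\mu$. Finally, $B$ and $B\otimes\Id_n$ have the same numerical range, because that set is convex. So $\mu(A_n,Q_n)=\mu$.

(ii): It suffices to treat $n=2$, since further copies can be added independently. Identify $\R^{2d}$ with $\C^d$. Choose $H,\lambda,y$ as in (i) with $\Re\lambda<\mu'$, and let $V(z)=\frac12\ip z{Hz}$. As in \cite[\S5--6]{AE}, with $z(t)=e^{-\lambda t}y$, the functions
\[
 f_\infty(z-z(t))\qquad\text{and}\qquad\big(1+\Re\ip{Hz(t)}z\big)f_\infty(z)
\]
solve \eqref{FP}. The first has $e_1=V(z(t))=e^{-2t\Re\lambda}V(y)$, and the second has $e_2=2V(z(t))$. Suppose that an estimate with the rate $2\mu'$ held for some $\psi$. Apply it to $f_0=(1+\eps g)f_\infty$, with $g$ bounded and of mean zero, and let $\eps\to0$. This gives $\norm{S_t^*g}_2^2\le ce^{-2\mu't}\norm g_2^2$. By density the same holds for all $g\in L^2$ of mean zero, which contradicts the second solution.

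(iii): If (S) fails, then either $A$ is singular or the quotient in \eqref{mu} attains the value $0$. In both cases we can take $\Re\lambda=0$ above.
\end{proof}

\noindent\textbf{Remark:} Theorem \ref{sharp} concerns the class \eqref{convex} as a whole. An individual potential may decay faster. A quadratic one may also be hypocoercive without condition (S), through commutators of higher order \cite{AE}. For a single copy, $n=1$, we do not claim that $\mu$ is optimal.

\section{Kinetic Fokker--Planck equation}
\label{sec:kinetic}

Equation \eqref{kinFP} is \eqref{FP} with
\[
 A=\begin{pmatrix}0&-\Id\\ \Id&\gamma\Id\end{pmatrix},\qquad B=\begin{pmatrix}\gamma\Id&\Id\\-\Id&0\end{pmatrix}.
\]

\begin{Corollary}\label{kinetic}
Let $V\in C^\infty(\R^{2n})$ satisfy $\nabla^2V\ge\diag(\omega_0^2\Id,\Id)$ with $\omega_0>0$. Then Theorems \ref{L2} and \ref{main} hold for \eqref{kinFP} with
\[
 \mu=\min\Big\{\frac\gamma4,\frac{\omega_0^2}\gamma\Big\}.
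\]
This rate is sharp for $n\ge2$. It is largest at $\gamma=2\omega_0$, where the entropies decay like $e^{-\omega_0t}$.
\end{Corollary}
\begin{proof}
For $y=(y_1,y_2)$ we have $\ip y{By}=\gamma|y_1|^2+2i\,\Im\ip{y_1}{y_2}$. Hence
\[
 \mu=\inf_{y_1\ne0}\frac{\gamma(\omega_0^2|y_1|^2+|y_2|^2)}{\gamma^2|y_1|^2+4|y_2|^2}=\min\Big\{\frac{\omega_0^2}\gamma,\frac\gamma4\Big\}.
\]
Sharpness follows from Theorem \ref{sharp}.
\end{proof}

The multiplicative constant in Theorem \ref{L2} is universal. For $V=U(x)+|v|^2/2$, Lu's estimate \cite{Lu} for the logarithmic entropy also has a constant that is uniform in $U$. For general convex Hamiltonians no such estimate exists, at any positive rate.

\begin{Theorem}\label{counter}
Let $n=3$, $\gamma>0$, $T>0$ and $\theta\in(0,1)$. There are a smooth Hamiltonian with $\nabla^2V\ge\Id$ and a probability density $f_0$ with $0<e_1(f_0)<\infty$ such that the solution of \eqref{kinFP} satisfies
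\[
 e_1(f(T))\ge\theta\,e_1(f_0).
\]
\end{Theorem}
\begin{proof}
We couple $v_1$ to two fast oscillators in such a way that the velocity $\partial_{v_1}V$ averages to zero. Then $x_1$ hardly moves, and a density concentrated in $x_1$ stays concentrated. Fix $\theta'\in(\theta,1)$ and $b:=2e^{40\gamma T}$. We shall choose $a>1$ large, then $L\ge a$ large, and finally $\eps\in(0,1)$ small.

\step{Step 1 (the Hamiltonian)}
For $i=2,3$ let $q_i=x_i/\eps$ and $\zeta_i=(q_i,v_i)\in\R^2$. Put $u=\zeta_2/L$ and
\begin{gather*}
 \xi=\zeta_2\cos\tfrac{v_1}L+\zeta_3\sin\tfrac{v_1}L,\qquad \eta=\zeta_3\cos\tfrac{v_1}L-\zeta_2\sin\tfrac{v_1}L,\\
 I=\tfrac12(|\zeta_2|^2+|\zeta_3|^2),\qquad J=\tfrac12|\eta|^2,\qquad \cH_0=I+J+\tfrac12\chi(u)v_1^2 .
\end{gather*}
Here $\chi\ge0$ is smooth, equal to $1$ for $|u|\le\frac12$ and to $0$ for $|u|\ge1$. As $L\to\infty$, the function $\cH_0-\frac12|\zeta_2|^2$ converges in $C^2_{loc}$, in the variables $(v_1,u,\zeta_3)$, to
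\[
 \tfrac12|\zeta_3|^2+\tfrac12|\zeta_3-v_1u|^2+\tfrac12\chi(u)v_1^2 .
\]
We have $|\zeta_3|^2+|\zeta_3-v_1u|^2\ge\frac13|\zeta_3|^2+\frac25|u|^2v_1^2$. So the Hessian of the limit in $(v_1,\zeta_3)$ is at least $\frac1{10}\Id$. Each derivative in $\zeta_2$ contributes a factor $1/L$. Hence, on any fixed ball in $(v_1,u,\zeta_3)$, the Hessian of $20\cH_0$ in $(v_1,\zeta_2,\zeta_3)$ is at least $\Id$ for large $L$.

We glue $20\cH_0$ to a quadratic function outside such a ball, as in the proof of Lemma \ref{approx}. This gives a smooth function $\cH(v_1,\zeta_2,\zeta_3)$ with $\nabla^2\cH\ge\Id$ on $\R^5$. It is independent of $\eps$, and it equals $20(I+J)=10|\xi|^2+20|\eta|^2$ on
\[
 \Omega:=\{|x_1|<1,\ |v_1|<a,\ |\zeta_3|<a,\ 1<|u|<b+2\}.
\]
Let $V:=\frac12x_1^2+\cH$. As $\eps<1$, we have $\nabla^2V\ge\Id$ in the variables $(x,v)$.

The generator of \eqref{SDE} is $\eps^{-1}\mathcal X+\partial_{v_1}\cH\,\partial_{x_1}+\mathcal G$, where
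\[
 \mathcal X=\sum_{i=2,3}\big(\partial_{v_i}\cH\,\partial_{q_i}-\partial_{q_i}\cH\,\partial_{v_i}\big),\qquad
 \mathcal G=-x_1\partial_{v_1}+\gamma(\Delta_v-\nabla_v\cH\cdot\nabla_v).
\]
For fixed $v_1$ the map $(\zeta_2,\zeta_3)\mapsto(\xi,\eta)$ is canonical. So on $\Omega$ the field $\mathcal X$ rotates $\xi$ and $\eta$ with the frequencies $20$ and $40$. With $\ell:=(q_2v_3-q_3v_2)/L=\det(\xi,\eta)/L$ we find
\begin{equation}\label{invariants}
 \mathcal XI=\mathcal XJ=0,\qquad \mathcal X\ell=-\frac{20}L\,\xi\cdot\eta=\partial_{v_1}\cH\qquad\text{on }\Omega .
\end{equation}

\step{Step 2 (the process stays in $\Omega$)}
Let $f_0$ be the uniform density on
\[
 \{|x_1|\le\eps,\ |v_1|\le1,\ |\zeta_3|\le1,\ b\le|u|\le b+1\}.
\]
Let $\tau$ be the minimum of $T$ and the exit time from $\Omega$. In this step $C$ depends only on $\gamma$ and $T$.

Since $\mathrm d(v_1+\gamma x_1)=-x_1\dd t+\sqrt{2\gamma}\dd\mathcal B^1$, we have $\E v_1(\tau)^2\le C$. On $\Omega$ we have $|\xi|\le(b+3)L$. Therefore $|\partial_{v_1}J|\le C\sqrt J$ and $\Delta_vJ\le C$. Moreover, $\nabla_vI\cdot\nabla_vJ\ge0$. Hence $\mathcal GJ\le C(1+J)$, and \eqref{invariants} gives $\E J(\tau)\le C$. Also $|\zeta_3|\le|\eta|+(b+3)|v_1|$. So an exit through $|v_1|=a$ or $|\zeta_3|=a$ by time $T$ has probability at most $C/a^2$. We fix $a$ so that this is less than $(1-\theta')/3$.

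Up to time $\tau$, the process $U:=I/L^2=\frac12|u|^2+O(L^{-2})$ has a drift between $-80\gamma U$ and $2\gamma/L^2$. Its martingale part has variance $O(L^{-2})$. As $L\to\infty$, uniformly in $\eps$, we thus have
\[
 be^{-40\gamma T}-o(1)\le|u(\tau)|\le b+1+o(1)
\]
with probability tending to $1$. We fix $L$ so that an exit through $|u|=1$ or $|u|=b+2$ by time $T$ has probability less than $(1-\theta')/3$.

\step{Step 3 (the entropy)}
By \eqref{invariants}, the generator maps $x_1-\eps\ell$ to $-\eps\,\mathcal G\ell$ on $\Omega$. The functions $\ell$, $\nabla_v\ell$ and $\mathcal G\ell$ are bounded on $\Omega$, independently of $\eps$. By It\^o's formula, $\E x_1(\tau)^2=O(\eps^2)$. So there is $K$, independent of $\eps$, such that $|x_1(\tau)|>K\eps$ has probability less than $(1-\theta')/3$. For $K\eps<1$ this event includes an exit through $|x_1|=1$. We conclude that $f(T)$ gives mass at least $\theta'$ to the slab $\{|x_1|\le K\eps\}$.

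The $f_\infty$-mass of this slab is at most $K\eps$. By \eqref{DV},
\[
 e_1(f(T))\ge\theta'\ln\frac1{K\eps}-\ln2 .
\]
On the other hand, $e_1(f_0)=\ln(1/\eps)+O(1)$. Indeed, under both $f_0$ and $f_\infty$ the variables $(v_1,\zeta_2,\zeta_3)$ are independent of $x_1$, and their laws do not depend on $\eps$. The claim follows for small $\eps$.
\end{proof}

\noindent\textbf{Remark:} In this example $\rho\to0$ as $\eps\to0$, in agreement with Theorem \ref{main}. The constant $C$ of that theorem depends on the dimension through $A$. We do not know whether this dependence can be removed.

\section{Appendix}
\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{approx} (approximation by tame potentials)]
We may assume $Q=\Id$ and $V(0)=\min V=0$. Let $\max_*$ be a smooth convex function of two variables, non-decreasing in each, that equals the maximum when its arguments differ by at least $1$. For $n\ge1$ put $q_n(z)=K_n\big(|z|^2-(n+\frac12)^2\big)$. Choose $K_n$ so large that $q_n\le W-1$ for $|z|\le n$, and $q_n\ge W+1$ for $n+\frac34\le|z|\le n+1$. Define $W_n=\max_*(W,q_n)$ for $|z|\le n+1$, and $W_n=q_n$ otherwise. Then $W_n$ is smooth and convex. The potential $V_n:=W_n+|z|^2/2$ is tame and equals $V$ for $|z|\le n$. So it has the same $\rho$, and $f^n_\infty\to f_\infty$ in $L^1$ by dominated convergence.

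Since $\int z\cdot\nabla V_n\,f^n_\infty\dd z=d$, it follows from \eqref{sigma} that $\int|\nabla V_n|f^n_\infty\dd z$ is bounded in $n$. Let $X^n$ be the stationary solution of \eqref{SDE} for $V_n$. Integrating the equation shows that $\E\sup_{s\le t}|X^n_s|\le C_t$, uniformly in $n$. The two equations coincide for $|z|\le n$. So the process $X$ started from $f_\infty$ can be coupled to $X^n$ so that they agree on $[0,t]$, except on an event of probability at most $\norm{f^n_\infty-f_\infty}_{L^1}+C_t/n$. All assertions follow as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hypo} (gain of integrability)]
As in H\"ormander's argument \cite{Ho}, we compose translations in $v$ with free streaming to obtain translations in $x$. Convexity allows us to replace the velocity field by a smooth one that does not depend on $x$.

After mollifying in $t$, which does not increase $\cN$, we may assume that $f,F,\nu$ are smooth in $t$. (The conclusion passes to the limit by Fatou's lemma.) We write $\norm\cdot$ for the $L^1$ norm, or the total variation norm, over $\R\times\R^d$. Let $J_\ell$ be mollification in $x$ and $K_\eta$ mollification in $v$, with even, non-negative kernels supported in balls of radius $\ell$ and $\eta$. Let $\tau_h$ be translation in $x$. In Steps 1--3 we assume $m\ge1$, fix $\delta\in(0,1]$, and put $\eta=\delta^9$ and $\ell=\delta^{17}$. We shall prove
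\begin{equation}\label{translation}
 \norm{(\tau_h-1)J_\ell f}\le C\delta\cN\qquad\text{for }|h|\le2\ell .
\end{equation}

\step{Step 1 (truncation of $W$)}
Let $\Omega:=\{W\le1/\delta\}$ and
\[
 \chi(z):=\Big(1-\delta^{-3}\max_{|w|\le\delta}\operatorname{dist}\big(z+(0,w),\Omega\big)\Big)_+ .
\]
Then $|\nabla\chi|\le\delta^{-3}$. If $\chi(z)<1$, then $z+(0,w_0)\notin\Omega$ for some $|w_0|\le\delta$. As $\Omega$ is convex, $z+(0,w)\notin\Omega$ for all $w$ in a half-space with $w_0$ on its boundary. These $w$ fill at least the fraction $2^{-k-1}$ of the ball $|w|\le2\delta$. For each $w$ in this ball,
\[
 \iint f\,\mathbf 1\{z+(0,w)\notin\Omega\}\dd z\dd t\le2\delta\norm{\nabla_vf}+\delta\norm{Wf}.
\]
Averaging over $w$ gives
\begin{equation}\label{cutoff}
 \norm{(1-\chi)f}\le C\delta\cN .
\end{equation}

Let $\tilde W(z):=\inf_y\big(W(y)+\delta^{-4}|z-y|\big)$. This function is convex and $\delta^{-4}$-Lipschitz, and $0\le\tilde W\le W$. Where $|\nabla W|\le\delta^{-4}$ we have $\tilde W=W$ and $\nabla\tilde W=\nabla W$.

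Let $U$ be $W$ or $\tilde W$, and let $z$ be a point of differentiability with $\chi(z)>0$. For $|w|\le\delta$ there is $y\in\Omega$ with $|y-z-(0,w)|\le\delta^3$. By convexity, $\nabla U(z)\cdot(y-z)\le U(y)-U(z)\le1/\delta$. Maximising over $w$ gives
\[
 |\nabla_vU(z)|\le\delta^{-2}+\delta^2|\nabla U(z)| .
\]
Where $|\nabla W|>\delta^{-4}$, the right hand side is at most $2\delta^2|\nabla W|$ for both choices of $U$. Therefore
\begin{equation}\label{flux}
 \chi\,|\nabla_vW-\nabla_v\tilde W|\le4\delta^2|\nabla W|\qquad\text{a.e.}
\end{equation}

\step{Step 2 (freezing the velocity field)}
Let $(\zeta_j(x))_j$ be a smooth non-negative partition of unity with $\sum_j|\nabla\zeta_j|\le C\delta^{-15}$, where $\zeta_j$ is supported within distance $\delta^{15}$ of a point $x_j$. Put $g_j:=\zeta_j\chi f$ and $b:=\Gamma(v+\nabla_v\tilde W)$. Then
\[
 \partial_tg_j+\dv_x(g_jb)=\dv_xE_j+\dv_v(\zeta_j\chi F)+\nu_j,
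\]
where $E_j=g_j\Gamma(\nabla_v\tilde W-\nabla_vW)$ and $\nu_j=\zeta_j\chi\nu+f\,\Gamma\nabla_vV\cdot\nabla_x(\zeta_j\chi)-\zeta_jF\cdot\nabla_v\chi$. Using \eqref{flux},
\[
 \sum_j\norm{E_j}\le C\delta^2\cN,\qquad\sum_j\norm{\nu_j}\le C\delta^{-15}\cN,\qquad\sum_j\norm{\nabla_vg_j}\le C\delta^{-3}\cN .
\]
Define
\[
 a_j(v):=\Gamma\nabla U_j(v),\qquad U_j(v):=\tfrac12|v|^2+(K_\eta\tilde W)(x_j,v),
\]
so that $\nabla^2U_j\ge\Id$. On each $v$-ball of radius $\eta$, the field $b$ oscillates by at most $C\delta^{-4}$. Hence
\[
 \norm{K_\eta(g_jb)-(K_\eta b)(K_\eta g_j)}\le C\delta^{-4}\eta\norm{\nabla_vg_j}.
\]
Moreover, $K_\eta b$ is $C\delta^{-4}\eta^{-1}$-Lipschitz in $x$. So $|K_\eta b-a_j|\le C\delta^2$ on the support of $\zeta_j$. Together these bounds give
\[
 \sum_j\norm{K_\eta(g_jb)-a_jK_\eta g_j}\le C\delta^2\cN .
\]
Let $G_j:=J_\ell K_\eta g_j$ and $r_j:=\partial_tG_j+a_j(v)\cdot\nabla_xG_j$. We obtain
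\begin{equation}\label{residual}
 \sum_j\norm{r_j}\le C\Big(\frac{\delta^2}\ell+\frac1\eta+\delta^{-15}\Big)\cN\le C\,\frac{\delta^2}\ell\,\cN .
\end{equation}
Since $\zeta_j$ does not depend on $v$, \eqref{cutoff} also gives
\begin{equation}\label{vshift}
 \sum_j\norm{G_j(\cdot,\cdot,\cdot+w)-G_j}\le2\norm{(1-\chi)f}+\delta\norm{\nabla_vf}\le C\delta\cN,\qquad|w|\le\delta .
\end{equation}

\step{Step 3 (translations in $x$)}
Fix $j$ and $v$. Let $w_0=0$, and let $w_1,\dots,w_m$ be independent and uniformly distributed in the ball $|w|\le\delta$. Put $c_i:=a_j(v+w_i)-a_j(v)$. For a unit vector $\mathbf e\in\R^m$, the function $w\mapsto\mathbf e\cdot a_j(v+w)$ increases in the direction $\Gamma^T\mathbf e$ with slope at least $|\Gamma^T\mathbf e|\ge1/C$. So the event $|\mathbf e\cdot c_i|\le s$ has probability at most $Cs/\delta$. We condition on the other vectors $c_{i'}$ and take $\mathbf e$ orthogonal to them. It follows that, with probability at least $\frac12$, each of $c_1,\dots,c_m$ has distance at least $\delta/C$ from the span of the others.

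On this event $h=\sum_{i=1}^ms_ic_i$ with $|s_i|\le C\ell/\delta$. With $s_0:=-\sum_{i=1}^ms_i$ this reads
\[
 (0,h)=\sum_{i=0}^ms_i\big(1,a_j(v+w_i)\big)\qquad\text{in }\R_t\times\R^m_x .
\]
Write $G_j(v)$ for $G_j(\cdot,\cdot,v)$, and $|\cdot|_1$ for the norm of $L^1(\mathrm dt\dd x)$. Translation by the $i$-th summand changes $G_j(v+w_i)$ by at most $|s_i|\,|r_j(v+w_i)|_1$. By the triangle inequality,
\[
 |(\tau_h-1)G_j(v)|_1\le\sum_{i=0}^m\Big(2|G_j(v+w_i)-G_j(v)|_1+\frac{C\ell}\delta|r_j(v+w_i)|_1\Big).
\]
The left hand side is not random, so it is at most twice the expectation of the right hand side. We integrate in $v$, sum over $j$, and use \eqref{residual} and \eqref{vshift}. This gives $\sum_j\norm{(\tau_h-1)G_j}\le C\delta\cN$. Finally, $\sum_jG_j=J_\ell K_\eta(\chi f)$ differs from $J_\ell f$ by at most $C\delta\cN$ in $L^1$. This proves \eqref{translation}.

\step{Step 4 (summation)}
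By \eqref{translation}, both $J_\ell f$ and $J_{\ell/2}f$ are within $C\ell^{1/17}\cN$ of $J_\ell J_{\ell/2}f$ in $L^1$. Put $f_n:=J_{2^{-n}}K_{2^{-n}}f$ for $n\ge0$. Using also $\norm{\nabla_vf}\le\cN$, we get
\[
 \norm{f_{n+1}-f_n}\le C2^{-n/17}\cN,\qquad\norm{f_n(t)}_{L^\infty}\le C2^{nd}\norm{f(t)}_{L^1}.
\]
These bounds also hold if $m=0$. By interpolation in $z$ and H\"older's inequality in $t$,
\[
 \int_\R\norm{f_{n+1}(t)-f_n(t)}_{L^p}\dd t\le C\,2^{-\frac np\left(\frac1{17}-d(p-1)\right)}\cN .
\]
This is summable, since $d(p-1)=\frac1{20}$. The first term of the sequence $(f_n)$ is bounded by $C\cN$ in $L^1_tL^p_z$, and $f_n\to f$ in $L^1$. The proposition follows.
\end{proof}

\end{document}
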